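\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\epsilon}
\newcommand{\bz}{{\bar 0}}
\newcommand{\bo}{{\bar 1}}
\newcommand{\sop}{^{\mathrm{sop}}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\tI}{^{\mathrm{(I)}}}
\newcommand{\tII}{^{\mathrm{(II)}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Group gradings on classical Lie superalgebras: a short proof]{A Short Proof of the Classification of Group Gradings on Classical Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

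\begin{abstract}
We give a short proof of the classification up to isomorphism, due to Hornhardt and Kochetov, of group gradings on the non-exceptional classical simple Lie superalgebras other than $A(1,1)$, over an algebraically closed field of characteristic zero. It rests on a complete invariant of a graded-simple associative superalgebra $R$ with superinvolution $*$. For a primitive idempotent $\eps$, this invariant records the dimensions of the homogeneous components of $R\eps$ and the signs by which $*$ acts on those of $\eps^*R\eps$. The same argument classifies abelian group gradings on finite-dimensional simple and superinvolution-simple associative superalgebras over an algebraically closed field of characteristic different from $2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Root space decompositions and symmetric pairs are the oldest examples of group gradings on Lie algebras. The general study of such gradings was initiated by J.~Patera and H.~Zassenhaus \cite{PZ}. For the series $A$, $B$, $C$ and $D$ over an algebraically closed field, the isomorphism problem was solved in \cite{BK} and the fine gradings were determined in \cite{Eld}, in both cases by passing to matrix algebras with an anti-automorphism. The monograph \cite{EK} gives a full account.

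For the simple Lie superalgebras on V.~Kac's list \cite{Kac}, gradings were first classified one series at a time: for example, $Q$ in \cite{BDHK}, and $P$ and part of $A$ in \cite{DHK}. The exceptional superalgebras and $A(1,1)$ are treated in \cite{AKY}. C.~De Naday Hornhardt and M.~Kochetov \cite{HK}, building on the thesis \cite{Hor}, settled all the non-exceptional classical series in characteristic zero, with $A(1,1)$ excluded.

The proof in \cite{HK} passes to an associative superalgebra with superinvolution $(R,*)$ and represents $*$ by a sesquilinear form over a graded-division superalgebra. This representation is far from unique, and much of the work goes into controlling the choices. It takes a theory of superdual modules, a description of all forms with a given superadjunction, a description of all isomorphisms, and three group actions on the parameters, which are then reduced in stages. The graded-division superalgebras that occur are found through a tensor decomposition with three cases.

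Our goal is to prove the same classification without these steps. We take a primitive idempotent $\eps$ of the identity component of $R$ and consider two functions of the degree $x$:
\[
\kappa(x)=\dim R_x\eps,\qquad q(x)=\text{the trace of $*$ on }\eps^*R_x\eps.
\]
The space $\eps^*R_x\eps$ has dimension at most $1$, so $q(x)\in\{0,\pm1\}$, much like a Frobenius--Schur indicator. Changing $\eps$ only shifts the pair $(\kappa,q)$, and for graded-simple $R$ the pair determines $(R,*)$ (Theorem~\ref{thm:main}). The isomorphism problem thus becomes the question of when one function is a shift of another, which is answered in a few lines for all series at once. We never need to describe an isomorphism or to decompose a graded-division superalgebra.

Several ingredients come from earlier work. The use of primitive idempotents, and the construction of a form on $R\eps$ from the product $u^*v$, follow A.~Elduque \cite[\S\S2--3]{Eld}; for superinvolutions without gradings, see M.~Racine \cite{Rac}. Theorem~\ref{thm:wed} and the encoding of involutions of graded-division algebras by quadratic forms are standard \cite[Chapter~2]{EK}. The treatment of series $A$ through the exchange involution appears in \cite{BKR}. The models, their parameters, the parity elements and the passage from Lie to associative superalgebras are those of \cite{HK}. What we add is the use of $q$ as a complete invariant, and the proof built around it.

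No result of \cite{HK} is used. As in that paper, we quote the ungraded classifications and the automorphism groups of the simple Lie superalgebras. We recover all five classification theorems of \cite[\S6]{HK} and their finite-dimensional associative counterparts. We do not consider the auxiliary theory of graded-Artinian superalgebras over arbitrary fields developed there.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:simple} treats graded-simple superalgebras, and Section~\ref{sec:sinv} proves that $(\kappa,q)$ is a complete invariant. Section~\ref{sec:assoc} specializes this to superinvolution-simple superalgebras, and Section~\ref{sec:Lie} deduces the theorems for Lie superalgebras.

\section{Preliminaries}\label{sec:prelim}

The ground field $\FF$ is algebraically closed of characteristic different from $2$, and of characteristic $0$ whenever Lie superalgebras are involved. All spaces are finite-dimensional, and associative algebras are unital.

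\subsection{Gradings and superalgebras}

A $G$-grading on a superalgebra is a decomposition $A=\bigoplus_{g\in G}A_g$ into subsuperspaces such that $A_gA_h\subseteq A_{gh}$. The following fact is well known (compare \cite[Proposition~1.12]{EK}).

\begin{lemma}
The elements of the support of a group grading on a simple Lie superalgebra $L$ commute with each other.
\end{lemma}

\begin{proof}
Let $L_g\ne0$. Write $L=A\oplus A'$, where $A$ is the sum of the $L_h$ with $hg=gh$ and $A'$ is the sum of the other components. Then $[A,A]\subseteq A$ and $[A,A']\subseteq A'$, so $\{a\in A\mid[a,A']=0\}$ is a superideal by the Jacobi identity. It contains $L_g$, because $[L_g,L_h]\subseteq L_{gh}\cap L_{hg}$. Hence $A=L$.
\end{proof}

Isomorphic gradings have the same support, so from now on $G$ is abelian. We regard a $G$-graded superalgebra as an algebra graded by $G^\#=G\times\ZZ_2$, and identify $G$ with $G\times\{\bz\}$. The words \emph{graded}, \emph{homogeneous} and \emph{degree} refer to $G^\#$, whose identity is $e$. Parity is denoted by $|\cdot|$, and formulas involving it are written for homogeneous elements. Isomorphisms of graded objects preserve degrees. A graded algebra is \emph{graded-simple} if it is nonzero and has no proper nonzero graded ideals.

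A \emph{superinvolution} of an associative superalgebra $R$ is a parity-preserving linear map $*$ with $r^{**}=r$ and $(rr')^*=(-1)^{|r||r'|}r'^*r^*$. If $R$ is graded, we require $*$ to preserve degrees. The \emph{superopposite} $S\sop$ of $S$ has the product $r\circ r'=(-1)^{|r||r'|}r'r$, and $S\times S\sop$ always carries the superinvolution that exchanges the two components.

\subsection{Simple superalgebras}\label{ss:simple}

The simple associative superalgebras are $M(m,n)=\End(\FF^{m|n})$ and $Q(n)=M_n(\FF)\otimes\FF[u]$, where $u$ is odd and $u^2=1$ \cite{Wall}. The only repetition is $M(m,n)\cong M(n,m)$. Each is isomorphic to its superopposite, and its even central elements are the scalars. Only $Q(n)$ has nonzero odd central elements.

The superinvolution-simple superalgebras are the $S\times S\sop$, with $S$ simple, and the $M^*(m,n,p)$ \cite{Rac}. The latter is $M(m,n)$ with the superadjunction of a nondegenerate supersymmetric form of parity $p$, and its isomorphism class determines $(m,n,p)$. In all cases, the even central elements fixed by $*$ are the scalars.

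Given $(R,*)$, let $K=\{r\in R\mid r^*=-r\}$, with the supercommutator, and let $L(R)$ be the quotient of $[K,K]$ by its center. The Lie superalgebras we are concerned with are the following \cite{Kac}:
\begin{equation}\label{eq:list}
\begin{array}{lll}
L(R)&(R,*)&\\ \hline
\osp(m|n)&M^*(m,n,\bz)&m,n>0,\ n\text{ even}\\
P(n)&M^*(n+1,n+1,\bo)&n\ge2\\
Q(n)&S\times S\sop,\ S=Q(n+1)&n\ge2\\
A(m,n)&S\times S\sop,\ S=M(m+1,n+1)&m>n\ge0\text{ or }m=n\ge2.
\end{array}
\end{equation}
The first row comprises the series $B$, $C$ and $D$.

\section{Graded-Simple Associative Superalgebras}\label{sec:simple}

\subsection{Graded-division superalgebras and their modules}

Let $\D$ be a \emph{graded-division} superalgebra, that is, one whose nonzero homogeneous elements are invertible. Then $\D_e=\FF$, so $\D=\bigoplus_{t\in T}\FF X_t$ for a finite subgroup $T\subseteq G^\#$, and
\[
X_sX_t=\beta(s,t)X_tX_s
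\]
for an alternating bicharacter $\beta\colon T\times T\to\FF^\times$. We put $\tilde\beta(s,t)=(-1)^{|s||t|}\beta(s,t)$.

The pair $(T,\beta)$ determines $\D$. Indeed, write $T$ as a direct product of cyclic groups $\langle t_i\rangle$ of orders $n_i$, and scale so that $X_{t_i}^{n_i}=1$. Together with the commutation relations, these relations present $\D$. Every pair $(T,\beta)$ occurs: put $X_sX_t=\sigma(s,t)X_{st}$, where $\sigma$ is the bicharacter with $\sigma(t_i,t_j)=\beta(t_i,t_j)$ for $i>j$ and $\sigma(t_i,t_j)=1$ otherwise.

Let $\Lambda$ be a set of coset representatives for $T$ in $G^\#$. A nonzero graded right $\D$-module has the form $U=\bigoplus_{x\in\Lambda}U_x\otimes\D$, so it is determined by its \emph{multiplicity function} $\kappa(x)=\dim U_x$. This can be any nonzero function $G^\#\to\ZZ_{\ge0}$ that has finite support and is constant on the cosets of $T$. We put
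\[
E(T,\beta,\kappa)=\End_\D(U)\cong M_k(\FF)\otimes\D,\qquad k=\sum_{x\in\Lambda}\kappa(x).
\]
If $u_1,\dots,u_k$ is a $\D$-basis of $U$ with degrees $g_1,\dots,g_k$, then $E_{ij}\otimes X_t$ has degree $g_itg_j^{-1}$. This algebra is graded-simple, since a nonzero homogeneous matrix has an invertible entry. For $g\in G^\#$, we write
\[
(g\cdot\kappa)(x)=\kappa(g^{-1}x),\qquad\kappa^\star(x)=\kappa(x^{-1}).
\]

\subsection{Primitive idempotents}

Let $R$ be a graded-simple associative superalgebra. A nonzero idempotent $\eps\in R_e$ is \emph{primitive} if $\eps R_e\eps=\FF\eps$.

\begin{lemma}\label{lem:idem}
Primitive idempotents exist. If $\eps$ is one and $0\ne a\in R_g\eps$, then there is $b\in\eps R_{g^{-1}}$ with $ba=\eps$, and $ab$ is a primitive idempotent. If $a\in\eps'R\eps$ for a primitive idempotent $\eps'$, we can arrange that $ab=\eps'$.
\end{lemma}

\begin{proof}
If the radical $J$ of $R_e$ were nonzero, then $RJR=R$, and $R_e$ would be the sum of its nilpotent ideals $R_xJR_{x^{-1}}$, which is impossible. So $R_e$ is a product of matrix algebras, and a rank-one idempotent of any factor is primitive.

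Since $RaR=R$ and $\eps R_e\eps=\FF\eps$, there are homogeneous $v\in\eps R$ and $w\in\eps R\eps$ with $vaw=\eps$. Put $b=wv$. Then $ba\in\FF\eps$ and $(ba)w=w$, so $ba=\eps$. Hence $ab$ is a nonzero idempotent, and $abR_eab=a(bR_ea)b=\FF ab$. For the last assertion, replace $b$ by $b\eps'$. Then $ab$ is a nonzero idempotent in $\eps'R_e\eps'=\FF\eps'$.
\end{proof}

It follows that $\D=\eps R\eps$ is a graded-division superalgebra. Moreover, $\eps'R\eps$ is nonzero by graded-simplicity, and it is a free $\D$-module generated by any of its nonzero homogeneous elements $a$, because $z=a(bz)$ for all $z\in\eps'R\eps$. Let $(T,\beta)$ be the pair associated to $\D$, and put $\kappa_\eps(x)=\dim R_x\eps$.

\begin{thm}\label{thm:wed}
Left multiplication is an isomorphism $R\to\End_\D(R\eps)=E(T,\beta,\kappa_\eps)$. We have $E(T,\beta,\kappa)\cong E(T',\beta',\kappa')$ if and only if $T'=T$, $\beta'=\beta$ and $\kappa'=g\cdot\kappa$ for some $g\in G^\#$. Finally, $E(T,\beta,\kappa)\sop\cong E(T,\beta^{-1},\kappa^\star)$.
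\end{thm}

\begin{proof}
The map is injective by graded-simplicity. Write $1=\sum a_ib_i$ with $a_i\in R\eps$ and $b_i\in\eps R$. Every $\psi\in\End_\D(R\eps)$ satisfies $\psi(u)=\sum\psi(a_i)b_iu$, so the map is onto.

Let $a\in\eps'R_g\eps$ and $b$ be as in Lemma~\ref{lem:idem}, with $ab=\eps'$. Then $d\mapsto adb$ is an isomorphism $\eps R\eps\to\eps'R\eps'$, and $u\mapsto ua$ is a bijection $R_x\eps'\to R_{gx}\eps$. Hence
\begin{equation}\label{eq:kappa-change}
\kappa_\eps=g\cdot\kappa_{\eps'},
\end{equation}
and $T$, $\beta$ and the orbit of $\kappa_\eps$ are invariants of $R$. For $R=E(T,\beta,\kappa)$ and $\eps=E_{11}$, we have $\eps R\eps\cong\D$, and $r\mapsto ru_1$ is a bijection $R_x\eps\to U_{g_1x}$. Thus
\begin{equation}\label{eq:kappa-model}
\kappa_\eps=g_1^{-1}\cdot\kappa.
\end{equation}
This proves the ``only if'' part. The converse holds because shifting the degrees in $U$ does not change $\End_\D(U)$.

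For the last assertion, $\D\sop$ has bicharacter $\beta^{-1}$, and $\dim\eps R_x=\dim R_{x^{-1}}\eps$ because $E_{1j}\otimes X_t$ and $E_{j1}\otimes X_{t^{-1}}$ have inverse degrees.
\end{proof}

\section{Graded-Simple Superalgebras with Superinvolution}\label{sec:sinv}

\subsection{Sign functions}

Given $\eta\colon T\to\{\pm1\}$, define a linear map $d\mapsto\bar d$ on $\D$ by $\overline{X_t}=\eta(t)X_t$. Applying it to $X_sX_t$, we see that it is a superinvolution if and only if
\begin{equation}\label{eq:eta}
\eta(st)=\tilde\beta(s,t)\eta(s)\eta(t)\quad\text{for all }s,t\in T.
\end{equation}
In this case we call $\eta$ a \emph{quadratic sign} for $(T,\beta)$, and extend it by zero to $G^\#$.

\begin{defi}
A \emph{sign function} is a function on $G^\#$ of the form
\[
q(x)=\delta\,\eta(g_0x),
\]
where $\eta$ is a quadratic sign for some $(T,\beta)$, $g_0\in G^\#$ and $\delta=\pm1$. If $\kappa$ is a multiplicity function for $T$, the pair $(\kappa,q)$ is \emph{admissible} if
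\begin{enumerate}
\item[(A1)] $\kappa(x)=\kappa(x')$ whenever $q(xx')\ne0$;
\item[(A2)] $\kappa(x)$ is even whenever $(-1)^{|x|}q(x^2)=-1$.
\end{enumerate}
\end{defi}

The function $q$ determines $T$ and $\beta$: its support is a coset of $T$, and \eqref{eq:eta} gives $\tilde\beta(s,t)=q(x)q(xs)q(xt)q(xst)$ for any $x$ in the support. We let $G^\#$ act on sign functions by
\[
(g\cdot q)(x)=(-1)^{|g|}q(g^{-2}x).
\]
The diagonal action on pairs preserves $T$, $\beta$ and admissibility.

\subsection{Hermitian forms}

Let $U$ be the graded $\D$-module with multiplicity function $\kappa$. A \emph{form of type $(\eta,g_0,\delta)$} is a bilinear map $B\colon U\times U\to\D$ such that $B(U_x,U_{x'})\subseteq\D_{g_0xx'}$ and
\begin{align}
B(u,vd)&=B(u,v)d,\label{eq:F1}\\
B(v,u)&=\delta(-1)^{|u||v|}\,\overline{B(u,v)}.\label{eq:F2}
\end{align}
Condition \eqref{eq:F1} gives $\overline{B(u,vd)}=(-1)^{(|g_0|+|u|+|v|)|d|}\,\bar d\ \overline{B(u,v)}$. So, assuming \eqref{eq:F1}, and \eqref{eq:F2} for the pair $(u,v)$, condition \eqref{eq:F2} for the pair $(u,vd)$ is equivalent to
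\begin{equation}\label{eq:F3}
B(vd,u)=(-1)^{(|g_0|+|v|)|d|}\,\bar d\,B(v,u).
\end{equation}
In particular, every form satisfies \eqref{eq:F3}.

\begin{lemma}\label{lem:forms}
Let $q(x)=\delta\eta(g_0x)$. A nondegenerate form of type $(\eta,g_0,\delta)$ exists on $U$ if and only if $(\kappa,q)$ is admissible. It is then unique up to an automorphism of the graded module $U$, and
\begin{equation}\label{eq:adj}
B(ru,v)=(-1)^{|r||u|}B(u,r^*v)
\end{equation}
defines a superinvolution of $\End_\D(U)$.
\end{lemma}

\begin{proof}
For $x\in\Lambda$, let $x'$ be the element of $\Lambda$ with $g_0xx'\in T$. Among the components indexed by $\Lambda$, only $U_{x'}$ can pair nontrivially with $U_x$. Write
\[
B(u,v)=\phi_x(u,v)X_{g_0xx'}\qquad(u\in U_x,\ v\in U_{x'}).
\]
Any family of scalar pairings $\phi_x$ extends uniquely to a map $B$ satisfying \eqref{eq:F1} and \eqref{eq:F3}. Condition \eqref{eq:F2} is symmetric in $u$ and $v$ and, as we just saw, passes from $(u,v)$ to $(u,vd)$. So it holds for this $B$ if and only if
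\[
\phi_{x'}(v,u)=(-1)^{|x||x'|}q(xx')\,\phi_x(u,v).
\]
The radical of $B$ is a graded submodule, so $B$ is nondegenerate if and only if every $\phi_x$ is.

A nondegenerate form therefore consists of a duality between $U_x$ and $U_{x'}$ for each pair $\{x,x'\}$ with $x\ne x'$, and, for each $x=x'$, a nondegenerate form on $U_x$ that is symmetric or skew-symmetric according to the sign $(-1)^{|x|}q(x^2)$. These exist exactly when (A1) and (A2) hold for $x\in\Lambda$, and they are unique up to a change of bases in the $U_x$. Since $\Lambda$ is arbitrary, the first two assertions follow.

By dimension, $u\mapsto B(u,\cdot)$ is a bijection $U\to\Hom_\D(U,\D)$. Hence, for homogeneous $r$, the rule $B(r^*u,v)=(-1)^{|r||u|}B(u,rv)$ defines an operator $r^*$ of the same degree, which is $\D$-linear by \eqref{eq:F3}. Using the rule twice gives $(rr')^*=(-1)^{|r||r'|}r'^*r^*$. Applying \eqref{eq:F2} to both sides of the rule gives \eqref{eq:adj}, which says that $r^{**}=r$.
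\end{proof}

We denote the resulting graded superalgebra with superinvolution by $E(\eta,\kappa,g_0,\delta)$. By the lemma, it is well defined up to isomorphism.

\subsection{The complete invariant}

Let $R$ be graded-simple, with a superinvolution $*$ and a primitive idempotent $\eps$. Then $\eps^*$ is also primitive. Hence $Y=\eps^*R\eps$ is a free $\D$-module of rank one, so its nonzero components are one-dimensional and are indexed by a coset of $T$. Each of them is stable under $*$.

\begin{defi}
We put $q_\eps(x)=0$ if $Y_x=0$. Otherwise, $q_\eps(x)=\pm1$ is the scalar by which $*$ acts on $Y_x$.
\end{defi}

\begin{thm}\label{thm:main}
The assignment $(R,*)\mapsto G^\#\cdot(\kappa_\eps,q_\eps)$ is a bijection from the isomorphism classes of graded-simple superalgebras with superinvolution to the orbits of admissible pairs. It sends $E(\eta,\kappa,g_0,\delta)$ to the orbit of $(\kappa,q)$, where $q(x)=\delta\eta(g_0x)$.
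\end{thm}

\begin{proof}
\emph{Step 1: the pair $(\kappa_\eps,q_\eps)$ is admissible and determines $(R,*)$.}
Choose any $c$ in the support of $q_\eps$, and put
\[
g_0=c^{-1},\qquad\delta=q_\eps(c),\qquad\eta(t)=q_\eps(c)q_\eps(ct)\quad(t\in T).
\]
Then $q_\eps(x)=\delta\eta(g_0x)$. Take $0\ne y\in Y_c$, so that $Y=y\D$. By the definition of $q_\eps$, we have $(yd)^*=\delta y\bar d$. Since also $(yd)^*=\delta(-1)^{|c||d|}d^*y$, we get
\[
d^*y=(-1)^{|c||d|}\,y\bar d.
\]
Applied to a product, this gives $y\,\overline{dd'}=(-1)^{|d||d'|}\,y\,\overline{d'}\,\bar d$. So $\eta$ is a quadratic sign.

For $u,v\in R\eps$, the product $u^*v$ lies in $Y$. Define $B(u,v)\in\D$ by
\[
u^*v=yB(u,v).
\]
Then $B$ has the required degree, \eqref{eq:F1} is clear, and applying $*$ gives \eqref{eq:F2}. The form is nondegenerate, because $u^*R\eps\ne0$ for homogeneous $u\ne0$ by graded-simplicity. The identity $(ru)^*v=(-1)^{|r||u|}u^*r^*v$ is \eqref{eq:adj}. By Theorem~\ref{thm:wed} and Lemma~\ref{lem:forms}, the pair is admissible and $(R,*)\cong E(\eta,\kappa_\eps,g_0,\delta)$. All four parameters have been read off from the pair and the point $c$.

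\emph{Step 2: changing the idempotent.}
Let $a\in\eps'R_g\eps$ and $b$ be as in Lemma~\ref{lem:idem}, with $ab=\eps'$. The map $z\mapsto a^*za$ is a bijection $\eps'^*R_x\eps'\to\eps^*R_{g^2x}\eps$, with inverse $z\mapsto\pm b^*zb$, and
\[
(a^*za)^*=(-1)^{|g|}a^*z^*a.
\]
Together with \eqref{eq:kappa-change}, this gives $(\kappa_\eps,q_\eps)=g\cdot(\kappa_{\eps'},q_{\eps'})$. So the orbit does not depend on $\eps$. By Lemma~\ref{lem:idem}, every $g$ with $\kappa_\eps(g)\ne0$ occurs here for some $\eps'$. In other words, every member $(\kappa,q)$ of the orbit with $\kappa(e)\ne0$ comes from a primitive idempotent. Hence two superalgebras with the same orbit have primitive idempotents with the same pair, and they are isomorphic by Step~1.

\emph{Step 3: every admissible pair occurs.}
Let $R=E(\eta,\kappa,g_0,\delta)$ and $\eps=E_{11}$, and take $0\ne r\in\eps^*R_x\eps$. Since $B(v,rw)=B(\eps v,r\eps w)$ for all $v$ and $w$, the element $d=B(u_1,ru_1)$ is nonzero. Its degree is $g_0g_1^2x$. By \eqref{eq:adj} and \eqref{eq:F2},
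\[
B(u_1,r^*u_1)=(-1)^{|r||g_1|}B(ru_1,u_1)=(-1)^{|g_1|}\delta\,\bar d=(-1)^{|g_1|}q(g_1^2x)\,d.
\]
So $q_\eps$ agrees with $g_1^{-1}\cdot q$ on the support of $q_\eps$, and hence everywhere, as both supports are cosets of $T$. By \eqref{eq:kappa-model}, $(\kappa_\eps,q_\eps)=g_1^{-1}\cdot(\kappa,q)$.
\end{proof}

\section{Gradings on Superinvolution-Simple Associative Superalgebras}\label{sec:assoc}

\subsection{The center}\label{ss:center}

Let $N=\rad\tilde\beta=\{s\in T\mid\tilde\beta(s,T)=1\}$. Since $\tilde\beta(t,t)=(-1)^{|t|}$, we have $N\subseteq G$. The map $s\mapsto\tilde\beta(s,\cdot)$ embeds $T/N$ into its own character group. So it is an isomorphism onto that group, and $|T/N|$ is invertible in $\FF$. In particular, there are elements $t_p\in T$ with $\tilde\beta(t_p,t)=(-1)^{|t|}$ for all $t\in T$. These are the \emph{parity elements}. They form a coset of $N$, so they all have the same parity.

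The center of $E=E(T,\beta,\kappa)$ has basis $z_s=I_k\otimes X_s$, where $s\in\rad\beta$. The even elements of $\rad\beta$ form $N$, and its odd elements are the odd parity elements. If $|N|\le2$, then $|T|$ is invertible in $\FF$, so $\D$ and $E$ are semisimple by Maschke's theorem. The superideals of $E$ are then generated by even central idempotents, so $E$ is a product of $|N|$ simple superalgebras. It follows that $E$ is a simple superalgebra if and only if
\begin{enumerate}
\item[(I)] $N=\{e\}$.
\end{enumerate}
With Theorem~\ref{thm:wed}, this classifies the gradings on simple associative superalgebras.

Now suppose that $E(\eta,\kappa,g_0,\delta)$ is superinvolution-simple. For $s\in N$, we have $z_su=uX_s$, so $z_s^*=\eta(s)z_s$ by \eqref{eq:F3} and \eqref{eq:adj}. The even central elements fixed by $*$ are scalars, so the character $\eta|_N\colon N\to\{\pm1\}$ is injective. By \eqref{eq:eta}, $\tilde\beta$ takes values $\pm1$, so $t^2\in N$ for all $t\in T$, and $\eta(t^2)=\tilde\beta(t,t)=(-1)^{|t|}$. Hence one of the following holds:
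\begin{enumerate}
\item[(M)] $N=\{e\}$, and $T$ is an elementary $2$-subgroup of $G$;
\item[(II)] $N=\{e,f\}$ with $f\ne e$, and $t^2=f^{|t|}$ for all $t\in T$.
\end{enumerate}
In case (II), we also have $\eta(f)=-1$. Conversely, in case (M) the superalgebra $E$ is simple. In case (II) with $\eta(f)=-1$, the two simple factors of $E$ are interchanged by $*$, so $E\cong S\times S\sop$ with $S$ simple.

\subsection{Parametrization and classification}

Let $(T,\beta)$ satisfy (M) or (II), and let $t_p$ be a parity element, with $t_p=e$ if $T\subseteq G$. For each such triple $(T,\beta,t_p)$, we fix one quadratic sign $\eta$, as follows.

In case (M), $T$ has a symplectic basis, so $\D$ is a tensor product of copies of $M_2(\FF)$ graded by the Pauli matrices. Thus $\D$ can be identified with a matrix algebra in such a way that transposition preserves degrees. Fix any such identification, and let $\eta$ correspond to transposition.

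In case (II), fix any $\eta$ with $\eta(f)=-1$ and $\eta(t_p)=1$. To see that one exists, note that $\tilde\beta$ takes values $\pm1$ and hence is a symmetric $2$-cocycle. As $\FF^\times$ is divisible, \eqref{eq:eta} has a solution $\eta\colon T\to\FF^\times$. Multiplying by a character of $T$, we may assume that $\eta(f)=-1$. Then $\eta(t)^2=(-1)^{|t|}\eta(t^2)=1$. If $\eta(t_p)=-1$, multiply $\eta$ by $\tilde\beta(s,\cdot)$ for an odd $s\in T$.

\begin{defi}
Let $g_0\in G^\#$, with $g_0$ even if $T\not\subseteq G$. We call $\kappa$ \emph{$g_0$-admissible} if $\kappa$ and $x\mapsto\eta(g_0x)$ form an admissible pair. In this case, we put
\[
E^*(T,\beta,t_p,\kappa,g_0)=E(\eta,\kappa,g_0,1).
\]
\end{defi}

These are the models of \cite[\S5]{HK}. Indeed, the signs of the standard realizations used there are among the choices allowed above, and by Lemma~\ref{lem:forms} the choice of a matrix for the form is immaterial.

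\begin{thm}\label{thm:assoc}
A superinvolution-simple superalgebra with a $G$-grading is isomorphic either to $S\times S\sop$, where $S=E(T,\beta,\kappa)$ satisfies \textup{(I)}, or to some $E^*(T,\beta,t_p,\kappa,g_0)$ satisfying \textup{(M)} or \textup{(II)}. The three cases are mutually exclusive. Two models of the same case are isomorphic if and only if $T'=T$ and, respectively:
\begin{enumerate}
\item[(I)] $(\beta',\kappa')$ is $(\beta,g\cdot\kappa)$ or $(\beta^{-1},g\cdot\kappa^\star)$ for some $g\in G^\#$;
\item[(M)] $\beta'=\beta$, and $(\kappa',g_0')=(g\cdot\kappa,\,g^{-2}g_0)$ for some $g\in G$;
\item[(II)] $\beta'=\beta$, $t_p'=t_p$, and $(\kappa',g_0')=(g\cdot\kappa,\,f^{|g|}g^{-2}g_0)$ for some $g\in G^\#$.
\end{enumerate}
\end{thm}

\begin{proof}
If $R$ is not graded-simple, then $R=S\times S\sop$ and one of the two factors is graded. So is the other, being its image under $*$. Two such superalgebras are isomorphic if and only if $S'\cong S$ or $S'\cong S\sop$ as graded superalgebras. Theorem~\ref{thm:wed} now settles case (I).

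Let $R$ be graded-simple, with pair $(\kappa,q)$. Choose $c$ in the support of $q$, taking it even if $T\not\subseteq G$. By Step~1 of the proof of Theorem~\ref{thm:main} and \S\ref{ss:center}, $\eta_c(t)=q(c)q(ct)$ is a quadratic sign that is injective on $N$, and (M) or (II) holds. Since the parity elements form a coset of $N$, exactly one of them, $t_p$, has $\eta_c(t_p)=1$. Let $\eta$ be the sign fixed for $(T,\beta,t_p)$.

The product $\eta_c\eta$ is a character of $T$ that is trivial on $N$, so it equals $\tilde\beta(s,\cdot)$ for some $s\in T$. Evaluating at $t_p$ shows that $s$ is even. By \eqref{eq:eta}, $\eta(st)=\eta(s)\eta_c(t)$. Hence $q(x)=\pm\eta(g_0x)$ with $g_0=sc^{-1}$, which is even if $T\not\subseteq G$. Acting by $(e,\bo)$ if necessary, we make the sign positive. By Theorem~\ref{thm:main}, $R$ is isomorphic to one of the models.

It remains to decide when two models have the same orbit. The orbit determines $T$ and $\beta$. It also determines $t_p$: if $T\not\subseteq G$, then $q(x)=\eta(g_0x)$ satisfies
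\[
q(t_px)=(-1)^{|x|}q(x)\quad\text{for all }x,
\]
a property that is preserved by the action and fails for the other parity element $ft_p$. So we may assume that the two models use the same $\eta$. Then $g$ maps the first pair to the second if and only if $\kappa'=g\cdot\kappa$ and
\[
\eta(sx)=(-1)^{|g|}\eta(x)\quad\text{for all }x,\qquad\text{where }s=g_0'g^2g_0^{-1}.
\]
By \eqref{eq:eta}, this says that $s\in N$ and $\eta(s)=(-1)^{|g|}$. In case (M), it means that $g$ is even and $s=e$. In case (II), it means that $s=f^{|g|}$.
\end{proof}

\subsection{The underlying superalgebras}

Put $\ell=\sqrt{|T/N|}$, and recall that $k$ is the rank of $U$ over $\D$. If $T\subseteq G$, let $k_\bz$ and $k_\bo$ be the ranks of the even and odd parts of $U$.

\begin{prop}\label{prop:type}
With the $G$-grading forgotten, a model of case \textup{(M)} is isomorphic to $M^*(k_\bz\ell,k_\bo\ell,|g_0|)$. A model of case \textup{(I)} or \textup{(II)} is isomorphic to $S\times S\sop$, where
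\[
S\cong\begin{cases}
M(k_\bz\ell,k_\bo\ell)&\text{if }T\subseteq G,\\
M(k\ell/2,k\ell/2)&\text{if }T\not\subseteq G\text{ and the parity elements are even},\\
Q(k\ell/\sqrt2)&\text{if the parity elements are odd}.
\end{cases}
\]
\end{prop}

\begin{proof}
If $T\subseteq G$, then $E=M(k_\bz,k_\bo)\otimes\D$, where $\D$ is even and is a product of $|N|$ matrix algebras. If there are two, they are interchanged by $d\mapsto\bar d$. So each of them is $M_\ell(\FF)$. In case (M), it follows that $E=\End(U\otimes_\D\FF^\ell)$. The formula
\[
\langle u\otimes\xi,v\otimes\zeta\rangle=\xi^\top B(u,v)\zeta
\]
defines a nondegenerate form of parity $|g_0|$ on this superspace. It is supersymmetric by \eqref{eq:F2}, and its superadjunction is $*$ by \eqref{eq:adj}.

If $T\not\subseteq G$, then $E$, and hence $S$, contains an invertible odd element. So $S$ is some $M(n,n)$ or $Q(n)$. The second possibility occurs exactly when there are nonzero odd central elements, that is, when the parity elements are odd. Finally, $\dim S=k^2|T|/|N|=k^2\ell^2$ determines $n$.
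\end{proof}

\section{Gradings on Classical Lie Superalgebras}\label{sec:Lie}

\subsection{Automorphism groups and transfer of gradings}

The automorphism groups of the simple Lie superalgebras were determined in \cite[Theorem~1]{Ser} and described as algebraic groups in \cite[Theorem~4.1]{GP}. We need the result in the following form.

\begin{thm}[Serganova; Grantcharov--Pianzola]\label{thm:aut}
For $(R,*)$ in the list \eqref{eq:list}, the natural map $\Aut(R,*)\to\Aut L(R)$ is an isomorphism of algebraic groups.
\end{thm}

Explicitly, the automorphisms of $\osp(m|n)$ and $P(n)$ are the conjugations by even isometries of the form. Those of $Q(n)$ and $A(m,n)$ are induced by the automorphisms of $S$ and by the negatives of its super-anti-automorphisms.

If $G$ is finitely generated, the $G$-gradings on $(R,*)$ or on $L(R)$ correspond to the homomorphisms of algebraic groups from $\widehat G=\Hom(G,\FF^\times)$ to the respective automorphism group, and isomorphism of gradings corresponds to conjugacy \cite[\S1.4]{EK}. Any two gradings are supported in a common finitely generated subgroup. So, for every abelian $G$, Theorem~\ref{thm:aut} shows that passing from $(R,*)$ to $L(R)$ is a bijection on isomorphism classes of $G$-gradings.

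Therefore the gradings on $L(R)$ are classified by Theorem~\ref{thm:assoc}, restricted to the models that Proposition~\ref{prop:type} identifies with $(R,*)$. The gradings from cases (I) and (II) are said to be of \emph{Type~I} and \emph{Type~II}. To state the result series by series, we make three observations about the parameters.

\begin{enumerate}
\item[(a)] Let $T\subseteq G$. Then $\kappa$ is a pair $(\kappa_\bz,\kappa_\bo)$ of functions on $G/T$. An element $g\in G$ shifts both, while $(g,\bo)$ shifts both and interchanges them. If $g_0=(h_0,\bo)$ is odd, then (A2) is vacuous and (A1) reads $\kappa_\bo=h_0^{-1}\cdot\kappa_\bz^\star$. In that case, $\kappa_\bz$ is arbitrary and $k_\bo=k_\bz$.

\item[(b)] Let $T\not\subseteq G$, and put $T^+=T\cap G$. Then $\kappa$ amounts to a function on $G/T^+$. Multiplying $g$ by an odd element of $T$ changes neither $g\cdot\kappa$, nor $g\cdot\kappa^\star$, nor, in case (II), $f^{|g|}g^{-2}$. So we may take $g\in G$ in Theorem~\ref{thm:assoc}.

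\item[(c)] Let $t_p=(h,\bo)$ be an odd parity element. Then $T=T^+\cup t_pT^+$, $t_p\in\rad\beta$ and $t_p^2\in N$. So $(T,\beta,t_p)$ amounts to $(T^+,\beta^+,h)$, where $\beta^+$ is the restriction of $\beta$ to $T^+$ and $h^2\in\rad\beta^+=N$. Condition (I) says that $\beta^+$ is nondegenerate and $h^2=e$. Condition (II) says that $T^+$ is an elementary $2$-group, $\rad\beta^+=\{e,f\}$ with $f\ne e$, and $h^2=f$.
\end{enumerate}

In the theorems below, each symbol denotes $L(R)$ for the indicated model $R$. In cases (M) and (II), the multiplicity function is understood to be $g_0$-admissible. The families listed in each theorem are disjoint, because the case, the group $T$ and the parity of $g_0$ are invariants by Theorem~\ref{thm:assoc}.

\subsection{Orthosymplectic Lie superalgebras (Series $B$, $C$ and $D$)}

By Proposition~\ref{prop:type}, we are in case (M) with $g_0\in G$, $k_\bz\ell=m$ and $k_\bo\ell=n$. We write $\osp(T,\beta,\kappa_\bz,\kappa_\bo,g_0)$ for the resulting graded Lie superalgebra.

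\begin{thm}
With any $G$-grading, the simple Lie superalgebra $\osp(m|n)$ is isomorphic to some $\osp(T,\beta,\kappa_\bz,\kappa_\bo,g_0)$. Two of these are isomorphic if and only if $T'=T$, $\beta'=\beta$ and, for some $g\in G$,
\[
(\kappa_\bz',\kappa_\bo',g_0')=(g\cdot\kappa_\bz,\ g\cdot\kappa_\bo,\ g^{-2}g_0).\qed
\]
\end{thm}

\subsection{Periplectic Lie superalgebras (Series $P$)}

We are in case (M) with $g_0=(h_0,\bo)$ and $k_\bz\ell=n+1$. By (a), $\kappa_\bo$ is redundant, and we write $P(T,\beta,\kappa_\bz,h_0)$.

\begin{thm}
Let $n\ge2$. With any $G$-grading, $P(n)$ is isomorphic to some $P(T,\beta,\kappa_\bz,h_0)$. Two of these are isomorphic if and only if $T'=T$, $\beta'=\beta$ and $(\kappa_\bz',h_0')=(g\cdot\kappa_\bz,\,g^{-2}h_0)$ for some $g\in G$.\qed
\end{thm}

\subsection{Queer Lie superalgebras (Series $Q$)}

Here the parity elements are odd, so (b) and (c) apply. Case (I) gives $Q\tI(T^+,\beta^+,h,\kappa)$, with $k\sqrt{|T^+|}=n+1$. Case (II) gives $Q\tII(T^+,\beta^+,h,\kappa,g_0)$, with $g_0\in G$ and $k\sqrt{|T^+|/2}=n+1$.

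\begin{thm}
Let $n\ge2$. With any $G$-grading, $Q(n)$ is isomorphic to a member of exactly one of the families $Q\tI$ and $Q\tII$. Two members of the same family are isomorphic if and only if $T'^+=T^+$, $h'=h$ and, for some $g\in G$:

\smallskip\noindent
\fbox{Type I} $(\beta'^+,\kappa')$ is $(\beta^+,g\cdot\kappa)$ or $((\beta^+)^{-1},g\cdot\kappa^\star)$.

\smallskip\noindent
\fbox{Type II} $(\beta'^+,\kappa',g_0')=(\beta^+,\,g\cdot\kappa,\,g^{-2}g_0)$.\qed
\end{thm}

\subsection{Special linear Lie superalgebras (Series $A$)}

Let $m>n\ge0$. By Proposition~\ref{prop:type}, $T\subseteq G$ and $k_\bz\ne k_\bo$. So, by (a), $g_0$ is even in case (II). An odd $g$ interchanges $k_\bz$ and $k_\bo$. Hence we may require that $k_\bz\ell=m+1$ and $k_\bo\ell=n+1$, and then only even $g$ occur in Theorem~\ref{thm:assoc}. Cases (I) and (II) give $A\tI(T,\beta,\kappa_\bz,\kappa_\bo)$ and $A\tII(T,\beta,\kappa_\bz,\kappa_\bo,g_0)$.

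\begin{thm}
Let $m>n\ge0$. With any $G$-grading, $\mathfrak{sl}(m+1|n+1)$ is isomorphic to a member of exactly one of the families $A\tI$ and $A\tII$. Two members of the same family are isomorphic if and only if $T'=T$ and, for some $g\in G$:

\smallskip\noindent
\fbox{Type I} $(\beta',\kappa_\bz',\kappa_\bo')$ is $(\beta,\,g\cdot\kappa_\bz,\,g\cdot\kappa_\bo)$ or $(\beta^{-1},\,g\cdot\kappa_\bz^\star,\,g\cdot\kappa_\bo^\star)$.

\smallskip\noindent
\fbox{Type II} $(\beta',\kappa_\bz',\kappa_\bo',g_0')=(\beta,\,g\cdot\kappa_\bz,\,g\cdot\kappa_\bo,\,g^{-2}g_0)$.\qed
\end{thm}

\subsection{Projective special linear Lie superalgebras (Series $A$)}

For $A(n,n)$, Proposition~\ref{prop:type} leaves five families:
\[
\begin{array}{lcl}
\text{Family}&\text{Case}&\text{Conditions}\\ \hline
A_M\tI(T,\beta,\kappa_\bz,\kappa_\bo)&\text{(I)}&T\subseteq G\\[2pt]
A_Q\tI(T,\tilde\beta,\kappa)&\text{(I)}&T\not\subseteq G,\ t_p\text{ even}\\[2pt]
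A_\osp\tII(T,\beta,\kappa_\bz,\kappa_\bo,g_0)&\text{(II)}&T\subseteq G,\ g_0\in G\\[2pt]
A_P\tII(T,\beta,\kappa_\bz,h_0)&\text{(II)}&T\subseteq G,\ g_0=(h_0,\bo)\\[2pt]
A_Q\tII(T,\tilde\beta,t_p,\kappa,g_0)&\text{(II)}&T\not\subseteq G,\ t_p\text{ even},\ g_0\in G.
\end{array}
\]
Here $k_\bz\ell=k_\bo\ell=n+1$ if $T\subseteq G$, and $k\ell=2(n+1)$ otherwise. Writing out Theorem~\ref{thm:assoc} for even and for odd $g$, by means of (a) and (b), we obtain the last classification.

\begin{thm}
Let $n\ge2$. With any $G$-grading, $\mathfrak{psl}(n+1|n+1)$ is isomorphic to a member of exactly one of these five families. Two members of the same family are isomorphic if and only if $T'=T$ and, for some $g\in G$:

\smallskip\noindent
\fbox{Type $\mathrm I_M$} Possibly after interchanging $\kappa_\bz$ and $\kappa_\bo$, the triple $(\beta',\kappa_\bz',\kappa_\bo')$ is $(\beta,\,g\cdot\kappa_\bz,\,g\cdot\kappa_\bo)$ or $(\beta^{-1},\,g\cdot\kappa_\bz^\star,\,g\cdot\kappa_\bo^\star)$.

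\smallskip\noindent
\fbox{Type $\mathrm I_Q$} $(\tilde\beta',\kappa')$ is $(\tilde\beta,\,g\cdot\kappa)$ or $(\tilde\beta^{-1},\,g\cdot\kappa^\star)$.

\smallskip\noindent
\fbox{Type $\mathrm{II}_\osp$} $\beta'=\beta$, and $(\kappa_\bz',\kappa_\bo',g_0')$ is $(g\cdot\kappa_\bz,\,g\cdot\kappa_\bo,\,g^{-2}g_0)$ or $(g\cdot\kappa_\bo,\,g\cdot\kappa_\bz,\,fg^{-2}g_0)$.

\smallskip\noindent
\fbox{Type $\mathrm{II}_P$} $\beta'=\beta$, and $(\kappa_\bz',h_0')$ is $(g\cdot\kappa_\bz,\,g^{-2}h_0)$ or $(gh_0^{-1}\cdot\kappa_\bz^\star,\,fg^{-2}h_0)$.

\smallskip\noindent
\fbox{Type $\mathrm{II}_Q$} $(\tilde\beta',t_p',\kappa',g_0')=(\tilde\beta,\,t_p,\,g\cdot\kappa,\,g^{-2}g_0)$.\qed
\end{thm}

\end{document}
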